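\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\Rz}{\R_{\bfz}}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Spectra of Real Closed Fields without Priority Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Ocasio Gonz\'alez proved that every noncomputable c.e.\ set
computes a copy of some real closed field of computable real numbers which
has no computable copy. We give a short proof, replacing their tree of
strategies by Liouville series and one use of simple permitting.
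We also reprove, without priority arguments, their theorems on
archimedean fields with computable enumerations of cuts and on the residue
fields of computable real closed fields. Finally, we answer a question of
theirs by showing that the first theorem does not extend to all
noncomputable $\Delta^0_2$ sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The spectrum $\spec{F}$ of a countable structure $F$ collects the Turing
degrees of the copies of $F$ with domain $\omega$. For an ordered field,
the spectrum is closed upwards, by a theorem of Knight \cite{K86}. Thus it
records exactly which oracles are able to present the field.

Among real closed fields, a basic example is the field $\Rz$ of computable
real numbers. Korovina and Kudinov \cite{KK17}, and independently Downey,
Greenberg, and J.~Miller \cite{DGM16}, showed that its spectrum consists of the
high degrees, those $\bfd$ with $\bfd'\geq\bfz''$. Some natural subfields,
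such as the polynomial-time computable reals, also have no computable copy
\cite{KK20}. In \cite{MO19}, R.~Miller and Ocasio Gonz\'alez showed that
membership in the spectrum of a subfield of $\Rz$ need not depend only on the
jump. For each noncomputable c.e.\ set $L$, even a low one, they built a real
closed subfield of $\Rz$ with an $L$-computable copy but no computable copy.

Their proof combines permitting with a tree of strategies. The tree guesses
which programs enumerate algebraically independent Dedekind cuts, while
two infinite families of requirements make each new generator transcendental
over the earlier generators and over one such enumeration. Our proof needs
none of these requirements and no guessing. The generators are Liouville
series supported on disjoint sets, so they are independent however we choose
their digits. To defeat a computable field, we only need a generator whose
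binary expansion is missing from that field. We insert the diagonalizing
digits from left to right, and this alone makes the generator computable.
The constructions of different generators never interact.

Section \ref{sec:reals} contains two short lemmas, and Section \ref{sec:low}
proves the main theorem from them. We then turn to the other two results
announced in the abstract of \cite{MO19}. Section \ref{sec:arch} gives
archimedean fields with computable enumerations of their cuts but no computable
copies. Section \ref{sec:nonarch} gives a computable real closed field
whose residue field has precisely the high degrees as its spectrum; there, a
list maintained by the move-to-front rule replaces a second tree argument.
Section \ref{sec:questions} treats $\Delta^0_2$ oracles.
No result of \cite{MO19} is used in our proofs, and ideas borrowed from it are
identified where they occur.

Besides Knight's theorem and textbook computability theory \cite{S87},
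the main proof relies on two classical facts. First, $\Rz$ is real closed
\cite{R54}. Second, by the theorem of Ershov \cite{E68} and Madison
\cite{M70}, the real closure of a $D$-computable ordered field has a
$D$-computable copy, for every oracle $D$.

\section{Computable Reals and Liouville Series}
\label{sec:reals}

We identify each archimedean ordered field with the unique subfield of $\R$
isomorphic to it. In a real closed field, the order is computable from the
field operations, by searching for square roots, so we include it in the
signature. We write $\varphi_e$ for the $e$-th partial computable function and
$W_e$ for its domain, with pairs and rationals coded as usual. The pairing
function $\la e,x\ra$ is increasing in $x$.

An \emph{index} for a real number $x$ is a number $j$ such that $\varphi_j$ is
total and $|\varphi_j(s)-x|\leq 2^{-s}$ for all $s$. A sequence of reals is
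\emph{uniformly $D$-computable} if $D$ computes such rational approximations
to all its terms, uniformly.

\begin{lemma}
\label{lemma:present}
If $x_0,x_1,\ldots$ is a finite or infinite sequence of algebraically
independent, uniformly $D$-computable reals, then the real closure of
$\Q(x_0,x_1,\ldots)$ has a $D$-computable copy.
\end{lemma}
\begin{proof}
Present $\Q(x_0,x_1,\ldots)$ as a field of rational functions. A nonzero
polynomial has a nonzero value at the $x_i$, so $D$ finds its sign by
approximating that value. Now apply the Ershov--Madison theorem.
\end{proof}

For a set $A$ of positive integers, let
$$ r(A)=\sum_{k\in A}2^{-k!}. $$
Approximations to $r(A)$ are uniformly computable from $A$. Conversely,
the characteristic function of $A$ can be read from the binary digits of $r(A)$:
\begin{equation}
\label{eq:digit}
A(k)=\lfloor 2^{k!}\,r(A)\rfloor \bmod 2\qquad(k\geq 1).
\end{equation}

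Independence results for such gap series are classical; see von Neumann
\cite{vN28}, Kneser \cite{Kn60}, and Adams \cite{A78}. We claim no novelty
for the next lemma, but include its proof.

\begin{lemma}
\label{lemma:Liouville}
If $A_0,\ldots,A_n$ are pairwise disjoint infinite sets of positive integers,
then $r(A_0),\ldots,r(A_n)$ are algebraically independent.
\end{lemma}
\begin{proof}
Otherwise, take a nonzero $P\in\Z[X_0,\ldots,X_n]$ of least total degree $d$
vanishing at $u=(r(A_0),\ldots,r(A_n))$. Let $u_N$ be the point with
coordinates $r(A_i\cap[1,N])$. Then $P(u_N)$ is an integer multiple of
$2^{-d\cdot N!}$, while
$$ |P(u_N)|=|P(u_N)-P(u)|=O(2^{-(N+1)!}). $$
Hence $P(u_N)=0$ for all large $N$.

Choose $i$ such that $\partial P/\partial X_i$ is a nonzero polynomial.
For $N\in A_i$, the points $u_{N-1}$ and $u_N$ differ in exactly the $i$-th
coordinate. If $N$ is also large, Rolle's theorem gives a zero of
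$\partial P/\partial X_i$ between them. Since $A_i$ is infinite, these zeros
accumulate at $u$. So $\partial P/\partial X_i$ vanishes at $u$, contrary to
the minimality of $d$.
\end{proof}

\section{Subfields of the Computable Reals}
\label{sec:low}

We can now prove the main theorem, which is \cite[Theorem 5.2]{MO19}.
As in the original proof, the oracle enters through permitting, but here
only the simplest form of that method is needed.

\begin{thm}
\label{thm:low}
For each noncomputable c.e.\ set $L$, some real closed subfield $F$ of
$\Rz$ has an $L$-computable copy but no computable copy.
\end{thm}
\begin{proof}
Let $l_0,l_1,\ldots$ be a computable enumeration of $L$ without repetitions.
For each $e$ separately, we define a set $A_e$. Its even elements are the
numbers $2\la e,x\ra+2$, for all $x$. Its odd elements will be among the
numbers $k_x=2\la e,x\ra+1$. Thus the sets $A_e$ are infinite and pairwise
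disjoint.

To choose the odd elements, keep a counter $n$, initially $0$. At stage $s$,
let $x=l_s$. If $x$ exceeds every number used so far, and $\varphi_e(n,k_x)$
converges within $s$ steps, then \emph{use} $x$: put $k_x$ into $A_e$ if and
only if $\varphi_e(n,k_x)=0$, and add $1$ to the counter. Otherwise do nothing.
The resulting sets have three properties.
\begin{enumerate}
\item
\emph{Each $A_e$ is computable.} Its odd elements are enumerated in increasing
order, so they form a computable set, whether finite or infinite.
\item
\emph{The sets $A_e$ are uniformly $L$-computable.} If $x\notin L$, then
$k_x\notin A_e$. If $x\in L$, find the $s$ with $x=l_s$ and see what happens
at stage $s$.
\item
\emph{If $\varphi_e$ is total, then for every $n$ there is a $k\geq1$ with
$A_e(k)\neq\varphi_e(n,k)$.} Such a $k$ is produced when the counter leaves
$n$. Suppose that the counter stays at $n$ from stage $s_0$ on, and let $t(x)$
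be the running time of $\varphi_e(n,k_x)$. Every $x\in L$ greater than
$l_0,\ldots,l_{s_0}$ must then be $l_s$ for some $s<t(x)$, since otherwise it
would be used. As $t$ is total and computable, $L$ is computable, a
contradiction.
\end{enumerate}

Let $F$ be the real closure in $\R$ of $\Q(r(A_0),r(A_1),\ldots)$. By (1),
$F\subseteq\Rz$. By (2) and Lemmas \ref{lemma:present} and
\ref{lemma:Liouville}, $F$ has an $L$-computable copy.

Suppose that $F$ had a computable copy, and let $a_n$ be the real represented
by its element $n$. In that copy we can search for the integer $m$ with
$m\leq 2^{k!}a_n<m+1$. So, for some $e$,
$$ \varphi_e(n,k)=\lfloor 2^{k!}a_n\rfloor\bmod 2\qquad\text{for all }n,k. $$
But $r(A_e)=a_n$ for some $n$. Equation \eqref{eq:digit} now gives
$\varphi_e(n,k)=A_e(k)$ for all $k\geq 1$, contradicting (3).
\end{proof}

When $L$ is low, the degrees $\bfz$ and $\deg(L)$ have the same jump, and both
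compute every real in $F$, yet only the second lies in $\spec{F}$. This is
the failure of \emph{first-jump equivalence} asserted in \cite{MO19}.
We also recover the relativized form, \cite[Corollary 5.5]{MO19}.

\begin{cor}
If $\bfc<\bfd$ and $\bfd$ is c.e.\ in $\bfc$, then some real closed field of
$\bfc$-computable reals contains a real of degree $\bfc$ and has $\bfd$, but
not $\bfc$, in its spectrum.
\end{cor}
\begin{proof}
Relativize the proof to an infinite set $C\in\bfc$, but put $2\la 0,x\ra+2$
into $A_0$ only for $x\in C$. Then $r(A_0)$ has degree $\bfc$.
\end{proof}

\section{Archimedean Real Closed Fields}
\label{sec:arch}

The remaining results rest on two lemmas, one putting degrees into a spectrum
and one keeping them out. The first uses an idea from
\cite[Theorem 4.1]{MO19}: a wrong guess about a basis element can be absorbed
into a rational translation. A telescoping sum does all the bookkeeping.

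\begin{lemma}
\label{lemma:upper}
Let $F\subseteq\Rz$ be real closed. If $D'$ computes a sequence of indices
for the elements of a transcendence basis of $F$, then $F$ has a
$D$-computable copy.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:present}, we may assume that the basis $x_0,x_1,\ldots$ is
infinite. The Limit Lemma gives a $D$-computable function $j(n,t)$ whose limit
in $t$ is an index $j_n$ for $x_n$. Given $n$ and $s$, find the least $t\geq s$
such that, for $j=j(n,t)$, both $\varphi_j(s)$ and $\varphi_j(s+1)$ converge
within $t$ steps and differ by at most $2^{1-s}$. Every sufficiently large $t$
has this property. Using this $j$, set
$$ d_{n,s}=\varphi_j(s+1)-\varphi_j(s),\qquad z_n=\sum_{s}d_{n,s}. $$
Since $|d_{n,s}|\leq 2^{1-s}$, the reals $z_n$ are uniformly $D$-computable.
For all large $s$, the index used is $j_n$, so the tail of the series
telescopes and $z_n-x_n\in\Q$. Hence the $z_n$ also form a transcendence basis
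of $F$, and Lemma \ref{lemma:present} applies.
\end{proof}

\begin{lemma}
\label{lemma:lower}
Let $q_{e,s}$ be a computable array of rationals with
$0\leq q_{e,s+1}-q_{e,s}\leq 2^{-s-1}$, and let $S$ be the set of those $e$
for which $q_{e,s}$ is eventually constant in $s$. If an ordered subfield
$F$ of $\R$ contains every $r_e=\lim_s q_{e,s}$ and has a $D$-computable copy,
then $S\leq_T D'$.
\end{lemma}
\begin{proof}
The set $S$ is $\Sigma^0_2$ by definition. Its complement is $\Sigma^0_2$
relative to $D$, because
$$ e\notin S\iff(\exists z\in F)(\forall s)\;\; q_{e,s}<z\leq q_{e,s}+2^{-s}. $$
Indeed, the only possible witness is $z=r_e$, and it is a witness exactly when
the sequence never reaches its limit.
\end{proof}

The \emph{strict Dedekind cut} of a real $x$ is the pair of sets
$\{q\in\Q:q<x\}$ and $\{q\in\Q:q>x\}$. Enumerating the strict cuts of a
sequence of reals is the same as computing those reals uniformly. The next
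result is \cite[Theorem 4.3]{MO19}.

\begin{thm}
\label{thm:Sigma2}
For each $\Sigma^0_2$ set $S$, there is an archimedean real closed field $R_S$
whose strict cuts have a computable enumeration without repetitions, and whose
spectrum is $\{\deg(D):S\leq_T D'\}$.
\end{thm}
\begin{proof}
Choose uniformly computable, pairwise disjoint sets $A_e$ of positive integers,
with $A_e$ finite if and only if $e\in S$. Let $r_e=r(A_e)$, and let $R_S$ be
the real closure of $\Q(r_0,r_1,\ldots)$. The $r_e$ with $e\in S$ are rational,
and the others form a transcendence basis, by Lemma \ref{lemma:Liouville}.
Lemma \ref{lemma:upper}, together with Lemma \ref{lemma:lower} for
$q_{e,s}=r(A_e\cap[1,s])$, now determines the spectrum.

To list the elements of $R_S$, we isolate simple roots, as in
\cite[Proposition 1]{KK20}. Consider triples $(P,a,b)$, with $P$ an integer
polynomial and $a<b$ rational, such that $p(X)=P(X,r_0,\ldots,r_m)$ satisfies
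$$ p(a)p(b)<0\qquad\text{and}\qquad\min_{[a,b]}|p'|>0. $$
These are strict inequalities between uniformly computable reals, so the set
of such triples is c.e. Each triple isolates one root of $p$, which lies in
$R_S$ and can be approximated uniformly by searching for sign changes on short
subintervals. Every element of $R_S$ arises in this way, being a simple root
of its minimal polynomial over $\Q(r_0,r_1,\ldots)$. We obtain a uniformly
computable list $z_0,z_1,\ldots$ of $R_S$. To remove repetitions, enumerate the
c.e.\ set $\{n:(\forall m<n)~z_m\neq z_n\}$.
\end{proof}

\section{Nonarchimedean Real Closed Fields}
\label{sec:nonarch}

An element $a$ of a real closed field $F$ is \emph{finite} if $|a|$ is less
than some integer. Its \emph{standard part} is then the real number
$\sup\{q\in\Q:q<a\}$. The standard parts of the finite elements form the
\emph{residue field} $F_0$, a real closed subfield of $\R$
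(see \cite[\S4.3]{EP05}).

As in \cite{MO19}, we will keep each generator infinitesimally close to a
rational number, which is moved from time to time. Moving one of these
rationals forces some of the others to move too. We first describe a single move.

A \emph{state} on the variables $Y_0,\ldots,Y_s$ is a pair $(q,\lambda)$, where
$q\in\Q^{s+1}$ and $\lambda$ lists these variables in some order, from front to
back. Expand a nonzero $P\in\Q[Y_0,\ldots,Y_s]$ in monomials in the differences
$Y_i-q_i$. Compare monomials lexicographically by their exponents, starting
from the back of $\lambda$. The \emph{sign} of $P$ in this state is the sign of
the coefficient of the least monomial occurring in it. This is the usual
lexicographic ordering of a polynomial ring, in which each $Y_i-q_i$ is a
positive infinitesimal, infinitely smaller than those in front of it.
Signs are computable from the state, and two facts follow directly from the
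definition.
\begin{itemize}
\item[(a)]
If $P(q)\neq 0$, then $P$ has the sign of $P(q)$.
\item[(b)]
Split $\lambda$ into a front segment and a back segment. Expand $P$ in the
back differences only, with coefficients that are polynomials in the front
variables. Let $g_P$ be the coefficient of the least monomial occurring. Then
$P$ has the sign of $g_P$. Moreover, the polynomial $g_P$ does not depend on
the order of the front variables or on their coordinates in $q$.
\end{itemize}

\begin{lemma}
\label{lemma:move}
Given a state $(q,\lambda)$, a front segment $X_0,\ldots,X_k$ of $\lambda$,
a finite set $\mathcal P$ of nonzero polynomials, and a rational $\delta>0$,
we can effectively find a rational point $q'$ with the following properties.
It arises from $q$ by adding positive amounts less than $\delta$ to the
coordinates of $X_0,\ldots,X_k$. Whenever $\lambda'$ arises from $\lambda$ by
permuting these variables, each $P\in\mathcal P$ has the same sign in
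$(q',\lambda')$ as in $(q,\lambda)$.
\end{lemma}
\begin{proof}
Let $N$ exceed the degrees of all the $g_P$ with $P\in\mathcal P$. Form $q(t)$
by adding $t^{N^j}$ to the coordinate of $X_j$, for each $j\leq k$. Under this
substitution, a monomial with exponents $a_0,\ldots,a_k<N$ becomes
$t^{a_0+a_1N+\cdots+a_kN^k}$, so lesser monomials become lower powers of $t$.
Hence, for all small $t>0$, each number $g_P(q(t))$ has the sign which $g_P$ has
in $(q,\lambda)$. Search for a positive rational $t<\min(\delta,1)$ with this
property, and let $q'=q(t)$. By (a), each $g_P$ keeps its sign in
$(q',\lambda')$, and by (b), so does each $P$.
\end{proof}

Since the lemma lets us permute the variables that moved, we can bring the
variable responsible for the move to the front. This is the move-to-front rule
for maintaining a list (see \cite{ST85}), and it yields
\cite[Theorem 6.2]{MO19} with no guessing.

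\begin{thm}
\label{thm:residue}
There is a computable nonarchimedean real closed field $F$ whose residue field
has spectrum $\{\bfd:\bfd'\geq\bfz''\}$. In particular, the residue field has
no computable copy.
\end{thm}
\begin{proof}
Fix a computable sequence $e_0,e_1,\ldots$, with $e_s\leq s$, in which $e$
occurs infinitely often if and only if $W_e$ is infinite. (Enumerate the pairs
$\la e,x\ra$ with $x\in W_e$ without repetitions, and let $e_s$ be the minimum
of $s$ and the first coordinate of the $s$-th pair.) Let $P_0,P_1,\ldots$ list
the nonzero elements of $\Q[Y_0,Y_1,\ldots]$.

At stage $s$ we have a state on $Y_0,\ldots,Y_s$, beginning with $Y_0$ alone,
at coordinate $0$. To reach stage $s+1$, apply Lemma \ref{lemma:move} to the
front segment ending with $Y_{e_s}$, with $\delta=2^{-s-1}$ and
$\mathcal P=\{P_0,\ldots,P_s\}\cap\Q[Y_0,\ldots,Y_s]$. Move $Y_{e_s}$ to the front of
the list. Then add $Y_{s+1}$ in front of it, with coordinate $0$; this last
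step changes no existing signs.

The sign of $P_j$ is fixed from the first stage $s\geq j$ at which all its
variables are present. Each instance of an axiom for ordered rings involves
only finitely many polynomials, so these final signs form a computable
ordering of $\Q[Y_0,Y_1,\ldots]$. Let $F$ be a computable copy of the real
closure of its ordered fraction field.

Write $q_{e,s}$ for the coordinate of $Y_e$ at stage $s$, with $q_{e,s}=0$ for
$s<e$, and let $r_e=\lim_s q_{e,s}$. For a rational $\rho\neq r_e$, fact (a)
shows that the final sign of $Y_e-\rho$ is that of $r_e-\rho$. So $r_e$ is the
standard part of $Y_e$, and lies in $F_0$.

We claim that $q_{e,s}$ is eventually constant if and only if $W_e$ is finite.
If $W_e$ is infinite, the coordinate increases at each of the infinitely many
stages with $e_s=e$. If $W_e$ is finite, consider the stages after $Y_e$ has
appeared and $e$ has stopped occurring. At these stages, no variable is ever
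placed behind $Y_e$ which was not already there. The coordinate of $Y_e$ changes
only when $Y_{e_s}$ is behind $Y_e$, and then $Y_{e_s}$ goes to the front.
So each change reduces the finite number of variables behind $Y_e$, proving
the claim.

When $W_e$ is finite, $r_e$ is rational and $Y_e-r_e$ is a nonzero
infinitesimal, so $F$ is nonarchimedean. By the claim and Lemma
\ref{lemma:lower}, if $F_0$ has a $D$-computable copy, then $D'$ computes the
$\Sigma^0_2$-complete set $\{e:W_e\text{ is finite}\}$. Thus $D$ is high.

The converse holds for every computable real closed field, as observed in
\cite[Proposition 6.4]{MO19}. We can enumerate the finite elements of $F$ and
compute indices for their standard parts. Algebraic independence of finitely
many computable reals is a $\Pi^0_2$ property of their indices: for each
nonzero polynomial, some approximation must show its value to be nonzero.
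So $\emptyset''$ can select a transcendence basis of $F_0$ from this list,
keeping each term that is independent of those already kept. By Lemma
\ref{lemma:upper}, every high $D$ computes a copy of $F_0$.
\end{proof}

\section{Further Results and Questions}
\label{sec:questions}

At the end of Section 5 of \cite{MO19}, it is asked whether Theorem
\ref{thm:low} holds for every noncomputable $\Delta^0_2$ set, and whether a
single such field can have every nonzero $\Delta^0_2$ degree, but not $\bfz$,
in its spectrum. Lemma \ref{lemma:upper} gives a negative answer to both
questions, which to our knowledge is new. The argument adapts the known proof
that $1$-generic $\Delta^0_2$ oracles do not help in inductive inference
(see \cite{SS91}).

Recall that $G$ is \emph{$1$-generic} if, for each c.e.\ set of binary strings,
some initial segment of $G$ either belongs to the set or has no extension in
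it. There are $1$-generic sets $G\leq_T\emptyset'$, and each of them is
noncomputable and satisfies $G'\equiv_T\emptyset'$ \cite{J80}.

\begin{prop}
\label{prop:generic}
Let $G\leq_T\emptyset'$ be $1$-generic. If a real closed subfield of $\Rz$ has a
$G$-computable copy, then it has a computable copy.
\end{prop}
\begin{proof}
Let $E$ be the $G$-computable copy. Algebraic dependence in $E$ is c.e.\ in
$G$, so $\emptyset'\equiv_T G'$ can list a transcendence basis of $E$. By Lemma
\ref{lemma:upper} with $D=\emptyset$, it suffices to show that $\emptyset'$ can
find an index for the real represented by a given $b\in E$.

Fix a functional $\Phi$ such that $\Phi^G(b,q)$ decides whether the rational
$q$ is less than $b$ in $E$. Call a string $\sigma$ \emph{stable for $b$} if no
two extensions of $\sigma$ give different values to $\Phi(b,q)$ for any $q$.
Since $b$ represents a computable real, the strings $\tau$ for which
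$\Phi^\tau(b,q)$ gives a wrong answer for some $q$ form a c.e.\ set. No initial
segment of $G$ is in this set, so some initial segment has no extension in it,
and is therefore stable for $b$.

Stability is $\Pi^0_1$, so $\emptyset'$ can find an initial segment $\sigma$ of
$G$ which is stable for $b$. From $\sigma$ we decide whether $q<b$ by searching
for any $\tau\supseteq\sigma$ such that $\Phi^\tau(b,q)$ converges. This yields
the required index.
\end{proof}

Thus Theorem \ref{thm:low} fails when $L$ is replaced by such a $G$. Moreover,
if an archimedean real closed field has every nonzero $\Delta^0_2$ degree in its
spectrum, then each of its elements is computable from both halves of a minimal
pair. It is therefore a subfield of $\Rz$, and has a computable copy by
Proposition \ref{prop:generic}. In particular, no archimedean real closed field
has exactly the nonzero degrees as its spectrum.

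The conclusion of Theorem \ref{thm:low} does hold for each nonlow
$\Delta^0_2$ set $U$, by Theorem \ref{thm:Sigma2} with $S=U'$, as noted in
\cite[Corollary 4.4]{MO19}. We do not know exactly which low degrees satisfy
it. The characterization by Slaman and Solovay \cite{SS91} of the oracles which
do not help in inductive inference suggests asking whether the $1$-generic
degrees are the only nonzero exceptions.

\end{document}
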